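\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the multilinear Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be multilinear polynomials in $x_1,\dots,x_m$ over a field $F$,
and suppose that $g$ vanishes at all zeros of $f$ in $d\times d$ matrices.
A theorem of Bajuk, Bre\v sar, Fagundes, and Ioppolo says that $f$ and $g$ are
linearly dependent if $m<2d-3$. We give a short elementary proof which works for
all $m<2d$. This bound is sharp. The result is deduced from a statement that is
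valid in every degree: $g$ vanishes at all zeros of $f$ in the algebra of upper
triangular matrices if and only if $g-\lambda f$ is a polynomial identity of this
algebra for some $\lambda\in F$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $F$ is an arbitrary field, and $d\ge 2$ and $m\ge 1$ are
integers. We write $M_n(F)$ for the algebra of $n\times n$ matrices over $F$,
$T_n(F)$ for its subalgebra of upper triangular matrices, and $e_{pq}$ for the
matrix units. A {\em multilinear polynomial of degree $m$} is an element of the
free algebra $F\langle x_1,\dots,x_m\rangle$ of the form
$$\sum_{\sigma\in S_m}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)},
\qquad \alpha_\sigma\in F,$$
the zero polynomial included. It is a {\em polynomial identity} of an algebra $A$
if it vanishes on $A^m$. We are concerned with the following relation.

\begin{definition}
Let $f$ and $g$ be multilinear polynomials of degree $m$. We say that
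{\em $g$ preserves zeros of $f$ in} an $F$-algebra $A$ if
$$f(a)=0\implies g(a)=0$$
for every $a=(a_1,\dots,a_m)\in A^m$.
\end{definition}

This certainly holds if $g-\lambda f$ is a polynomial identity of $A$ for some
$\lambda\in F$, and one would like to know when there are no other examples. For
$A=M_d(F)$ with $F$ algebraically closed, Amitsur's Nullstellensatz \cite{Am}
places a power of $g$ in the ideal generated by $f$ and the polynomial identities.
Bajuk, Bre\v sar, Fagundes, and Ioppolo showed that other examples do exist in
$M_d(F)$ \cite[Proposition 2.2]{BBFI}, but not in small degrees.

\begin{theorem}\label{old}\cite[Theorem 4.5]{BBFI}
Let $f$ and $g$ be multilinear polynomials of degree $m<2d-3$. If $g$ preserves
zeros of $f$ in $M_d(F)$, then $f$ and $g$ are linearly dependent.
\end{theorem}

The proof in \cite{BBFI}, the only one we know of, compares the coefficients of
$f$ and $g$ along chains of transpositions. It then takes a closest pair of
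permutations at which the ratios of the coefficients differ, and constructs a zero
of $f$ from a cycle decomposition, with several cases depending on parities. Our
aim is to give a proof that involves no combinatorics of permutations and no
construction of zeros adapted to the coefficients.

In Section \ref{s2}, we record two examples showing what goes wrong from degree
$2d$ on. Section \ref{s3}, which is self-contained, gives the proof. We show that
in $T_d(F)$ the obvious examples are the only ones, whatever the degree (Theorem
\ref{triangular}). It follows at once that $g=\lambda f$ whenever $m<2d$
(Corollary \ref{null}), which contains Theorem \ref{old}. The idea is to require
some of the arguments to be strictly upper triangular. If there are enough such
arguments, then all values of $f$ and $g$ lie on the line $Fe_{1d}$, and the
problem becomes one about multilinear functionals. The requirements are then
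removed one at a time.

Several ingredients come from earlier work. Lemma \ref{staircase} is the classical
staircase argument, and Lemma \ref{forms} is a known fact on multilinear
functionals (see Aron, Downey, and Maestre \cite{ADM}); we prove both. That a
multilinear identity of $T_{d-1}(F)$ maps $T_d(F)$ into $Fe_{1d}$ is a simple
instance of the description of images of polynomials by Gargate and de Mello
\cite{GM}. Finally, the replacement of an idempotent by a square-zero matrix unit,
on which Lemma \ref{split} rests, is used for particular sequences of matrix units
in \cite{BBFI}.

\section{Counterexamples in degree $2d$}\label{s2}

Nothing from this section is needed later, except in the closing remark. We first
note that linear dependence cannot be expected if $m\ge 2d$.

\begin{proposition}\label{sharp}
For every $m\ge 2d$ there are linearly independent multilinear polynomials of
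degree $m$ with the same zeros in $M_d(F)^m$.
\end{proposition}

\begin{proof}
The Amitsur--Levitzki theorem \cite{AL} states that
$$s_{2d}=\sum_{\sigma\in S_{2d}}{\rm sgn}(\sigma)\,
x_{\sigma(1)}\cdots x_{\sigma(2d)}$$
is a polynomial identity of $M_d(F)$. Take $f=x_1\cdots x_m$ and
$g=f+s_{2d}\,x_{2d+1}\cdots x_m$.
\end{proof}

For $d=2$, even linear dependence modulo polynomial identities fails in degree
$2d$. We write $[x,y]=xy-yx$.

\begin{proposition}\label{two}
The polynomials $f=[x_1,x_2][x_3,x_4]$ and $g=[x_3,x_4][x_1,x_2]$ have the same
zeros in $M_2(F)^4$, but no nontrivial linear combination of them is a polynomial
identity of $M_2(F)$.
\end{proposition}

\begin{proof}
The adjugate $u\mapsto {\rm tr}(u)1-u$ is an antiautomorphism of $M_2(F)$ which
changes the sign of every commutator. Hence it sends $f(a)$ to $g(a)$, and the
first assertion follows. At $a=(e_{11},e_{12},e_{21},e_{11})$ we have
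$f(a)=e_{11}$ and $g(a)=e_{22}$, which proves the second.
\end{proof}

\section{The multilinear Nullstellensatz}\label{s3}

For $n<d$, we regard $T_n(F)$ as a subset of $T_d(F)$ by adding zero rows and
columns at the end. As multilinear polynomials have no constant term, this is
compatible with their evaluation. We begin with the two known lemmas.

\begin{lemma}\label{staircase}
A nonzero multilinear polynomial of degree $m<2n$ is not a polynomial identity of
$T_n(F)$.
\end{lemma}

\begin{proof}
Rename the indeterminates so that $x_1\cdots x_m$ has a nonzero coefficient, and
substitute the first $m$ of the $2n-1$ matrices
$e_{11},e_{12},e_{22},e_{23},\dots,e_{nn}$. Their product is nonzero in this order
and zero in every other.
\end{proof}

\begin{lemma}\label{forms}
Let $V_1,\dots,V_m$ be vector spaces over $F$ and let
$\varphi,\psi\colon V_1\times\dots\times V_m\to F$ be $m$-linear functionals. If
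$\psi$ vanishes wherever $\varphi$ does, then $\psi=\lambda\varphi$ for some
$\lambda\in F$.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $\varphi_v$ and $\psi_v$ be obtained by fixing the
first argument to be $v\in V_1$. Then $\psi_v=\lambda_v\varphi_v$ for some
$\lambda_v\in F$, by the assumption if $m=1$ and by the induction hypothesis if
$m>1$. It suffices to show that $\lambda_v=\lambda_w$ whenever $\varphi_v$ and
$\varphi_w$ are nonzero. If they are linearly independent, this follows from
$$\lambda_v\varphi_v+\lambda_w\varphi_w=\psi_{v+w}
=\lambda_{v+w}(\varphi_v+\varphi_w).$$
If $\varphi_w=\mu\varphi_v$ with $\mu\in F$, then $\varphi_{w-\mu v}=0$. Hence
$\psi_{w-\mu v}=0$, and so $\psi_w=\mu\psi_v=\lambda_v\varphi_w$.
\end{proof}

The induction in the proof of the theorem will run over the following sets.

\begin{definition}
For $R\subseteq\{1,\dots,m\}$ and $n\ge 1$, let $W_n(R)$ be the set of all
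$(a_1,\dots,a_m)\in T_n(F)^m$ such that $a_j$ is strictly upper triangular for
every $j\in R$.
\end{definition}

Thus $W_n(R)$ is a product of $m$ vector spaces, each spanned by matrix units, and
$W_n(\emptyset)=T_n(F)^m$. The next lemma says that an index can be dropped from
$R$ at the cost of one dimension.

\begin{lemma}\label{split}
Let $R\subseteq\{1,\dots,m\}$ and $i\in\{1,\dots,m\}\setminus R$. If a multilinear
polynomial $h$ of degree $m$ vanishes on $W_d(R\cup\{i\})$, then it vanishes on
$W_{d-1}(R)$.
\end{lemma}

\begin{proof}
Take $a\in W_{d-1}(R)$. By linearity, we may assume that $a_i$ is a matrix unit.
If it is not diagonal, then $a\in W_d(R\cup\{i\})$ and we are done. So let
$a_i=e_{pp}$, where $1\le p\le d-1$.

For $u\in T_{d-1}(F)$, let $u'$ be its upper left $p\times p$ corner and $u''$ its
lower right $(d-p)\times(d-p)$ corner; the two overlap in the $(p,p)$ entry. Then
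$$\theta\colon T_{d-1}(F)\to T_d(F),\qquad
\theta(u)=\begin{pmatrix}u'&0\\0&u''\end{pmatrix},$$
is a unital homomorphism that maps strictly upper triangular matrices to strictly
upper triangular matrices. For all $u,v\in T_{d-1}(F)$,
$$u\,e_{pp}\,v=\sum_{r\le p\le s}u_{rp}v_{ps}\,e_{rs}
\quad\text{and}\quad
\theta(u)\,e_{p,p+1}\,\theta(v)=\sum_{r\le p\le s}u_{rp}v_{ps}\,e_{r,s+1},$$
so the first matrix is the second with its last row and first column deleted. Put
$b_i=e_{p,p+1}$ and $b_j=\theta(a_j)$ for $j\ne i$. Applying this observation to
each monomial, we see that $h(a)$ is $h(b)$ with its last row and first column
deleted. But $b\in W_d(R\cup\{i\})$, so $h(b)=0$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{triangular}
Let $f$ and $g$ be multilinear polynomials of degree $m$. Then $g$ preserves zeros
of $f$ in $T_d(F)$ if and only if $g-\lambda f$ is a polynomial identity of
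$T_d(F)$ for some $\lambda\in F$.
\end{theorem}

\begin{proof}
Only the ``only if'' part needs proof. Note that $g$ preserves zeros of $f$ in
$T_n(F)$ for every $n\le d$. We may assume that $d\le m+1$, since for larger $d$
the result for $T_{m+1}(F)$ gives $g=\lambda f$ by Lemma \ref{staircase}.

We claim that for every $R\subseteq\{1,\dots,m\}$ there is a $\lambda\in F$ such
that $g-\lambda f$ vanishes on $W_d(R)$. The theorem is the case $R=\emptyset$.
Arguing by downward induction, we fix $R$ and assume the claim for all larger
subsets, if there are any.

\smallskip
{\bf Case 1:} $f$ vanishes on $W_{d-1}(R)$. Then so does $g$. Deleting the first
row and column, and deleting the last row and column, are two homomorphisms
$T_d(F)\to T_{d-1}(F)$ which take $W_d(R)$ into $W_{d-1}(R)$. Their kernels
intersect in $Fe_{1d}$. Therefore
$$f(a)=\varphi(a)e_{1d}\quad\text{and}\quad g(a)=\psi(a)e_{1d}
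\qquad\text{for all }a\in W_d(R),$$
where $\varphi$ and $\psi$ are $m$-linear functionals. The claim follows from
Lemma \ref{forms}.

\smallskip
{\bf Case 2:} $f$ does not vanish on $W_{d-1}(R)$. A product in $T_{d-1}(F)$ with
$d-1$ or more strictly upper triangular factors is zero, so $|R|\le d-2<m$. In
particular, there are indices outside $R$. For each $i\notin R$, the induction
hypothesis gives a $\lambda_i\in F$ such that $g-\lambda_if$ vanishes on
$W_d(R\cup\{i\})$. By Lemma \ref{split}, $g-\lambda_i f$ also vanishes on
$W_{d-1}(R)$. Since $f$ does not, all the $\lambda_i$ have the same value
$\lambda$. Thus $h=g-\lambda f$ vanishes on $W_{d-1}(R)$ and on $W_d(R\cup\{i\})$
for every $i\notin R$.

By multilinearity, it remains to show that $h(a)=0$ when $a\in W_d(R)$ consists of
matrix units. If $a_i$ is not diagonal for some $i\notin R$, then
$a\in W_d(R\cup\{i\})$ and $h(a)=0$. Otherwise, exactly $|R|$ of the $a_j$ are not
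diagonal. We may assume that the product of $a_1,\dots,a_m$ in some order is
nonzero, and hence of the form
$$e_{p_0p_1}e_{p_1p_2}\cdots e_{p_{m-1}p_m},\qquad p_0\le p_1\le\dots\le p_m.$$
Exactly $|R|\le d-2$ of these inequalities are strict, so some
$t\in\{1,\dots,d\}$ is not among $p_0,\dots,p_m$. All the $a_j$ therefore lie in
the algebra of upper triangular matrices whose $t$-th row and column are zero.
Deleting this row and column is an isomorphism from this algebra onto
$T_{d-1}(F)$, and it takes $a$ into $W_{d-1}(R)$. Hence $h(a)=0$.
\end{proof}

\begin{corollary}\label{null}
Let $f$ and $g$ be multilinear polynomials of degree $m<2d$. If $g$ preserves
zeros of $f$ in $M_d(F)$, or merely in $T_d(F)$, then $g=\lambda f$ for some
$\lambda\in F$.
\end{corollary}

\begin{proof}
By Theorem \ref{triangular}, some $g-\lambda f$ is a polynomial identity of
$T_d(F)$. By Lemma \ref{staircase}, it is zero.
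\end{proof}

In particular, $f$ is a scalar multiple of $g$ unless $g=0$. This is the form in
which the conclusion of Theorem \ref{old} is written in \cite{BBFI}, where $g\ne0$
has to be understood.

Proposition \ref{sharp} shows that the bound in Corollary \ref{null} is optimal
for every $d$. The paper \cite{BBFI} ends by asking for the largest $N(d)$ such
that linear dependence holds modulo the polynomial identities of $M_d(F)$ in all
degrees $m<N(d)$. Corollary \ref{null} gives $N(d)\ge 2d$, and together with
Proposition \ref{two} it gives $N(2)=4$. We do not know whether $N(d)=2d$ for
$d\ge 3$.

\end{document}
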